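\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\mb}{\mbox{\rm M\"ob}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Weakly homogeneous Cowen--Douglas operators]{Weakly homogeneous operators in the Cowen--Douglas class and matrix weighted shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a M\"obius bounded weakly homogeneous operator in the Cowen--Douglas class $B_n(\D)$ is stably similar to a canonically associated matrix weighted shift, and we determine the shifts which occur. For contractions we obtain a complete classification up to similarity, in every rank. If the M\"obius intertwiners are uniformly bounded, then the shift is described by the Jordan form of one matrix with positive eigenvalues. The operator is similar to a homogeneous operator exactly when this matrix is diagonalizable, and exactly when the intertwiners can be chosen in a bounded group. This answers a question of Ghara in the negative and, for the Cowen--Douglas class, a question of Clark and Misra in the affirmative.
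\end{abstract}

\maketitle

\section{Introduction}

Let $\mb$ be the group of holomorphic automorphisms of the unit disc $\D$. Each of its elements is a rotation composed with one of the maps $\varphi_a(z)=(z-a)/(1-\bar az)$, $a\in\D$. All Hilbert spaces are complex and separable. Two operators are \emph{stably similar} if the direct sums of countably many copies of them are similar.

\begin{definition}
Let $T$ be an operator with $\sigma(T)\subseteq\bar\D$. It is weakly homogeneous if for every $\varphi\in\mb$ there is an invertible $S_\varphi$ with $S_\varphi TS_\varphi^{-1}=\varphi(T)$. It is uniformly weakly homogeneous if one can arrange that $\sup_\varphi\|S_\varphi\|\|S_\varphi^{-1}\|<\infty$, and homogeneous if every $S_\varphi$ can be taken unitary. It is M\"obius bounded if $\sup_\varphi\|\varphi(T)\|<\infty$.
\end{definition}

Bagchi and Misra \cite[Question 10]{BM} asked whether every M\"obius bounded weakly homogeneous operator is similar to a homogeneous one. Ghara \cite{Gh} gave counterexamples in $B_1(\D)$. This leaves the problem of describing these operators. He also posed the following two questions, attributing the second to Clark and Misra \cite{CM}.

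\begin{question}[{\cite[Section 6]{Gh}}]\label{Q}
Must $T$ be similar to a homogeneous operator if {\rm(a)} it is uniformly weakly homogeneous, or if {\rm(b)} its intertwiners form a uniformly bounded representation of $\mb$?
\end{question}

We work in the Cowen--Douglas class \cite{CD}, whose homogeneous members were classified by Kor\'anyi and Misra \cite{KM}. By a \emph{space of rank $n$} we mean a Hilbert space $\HH$ of holomorphic functions $\D\to\C^n$ on which the shift $Tf=zf$ is bounded, and on which evaluation at each $w\in\D$ is bounded and onto, with kernel $(T-w)\HH$. Up to unitary equivalence, these shifts are the operators whose adjoints lie in $B_n(\D)$. All the properties above pass to adjoints, so we state our results for $T$.

Write $P[v]=\langle Pv,v\rangle$. Given positive definite matrices $P_k$, $k\ge0$, let $H^2(P)$ be the space with norm $\|\sum z^kv_k\|^2=\sum P_k[v_k]$. A space $\HH$ of rank $n$ determines the weights
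\begin{equation}\label{weights}
P_k[v]=\min\{\|f\|^2: f\in\HH,\ f=z^kv+O(z^{k+1})\}.
\end{equation}
We put $\GG=H^2(P)$ and call the shift $W$ on $\GG$ the \emph{associated shift} of $T$. For $\beta\ge0$, a sequence $P$ is \emph{$\beta$-regular} if there are $C,\alpha>0$ such that
\[
C^{-1}\Big(\frac{l+1}{k+1}\Big)^{\alpha}P_l\le P_k\le C\Big(\frac{k+1}{l+1}\Big)^{\beta}P_l,\qquad k\ge l\ge 0 .
\]

Our main result is Theorem \ref{main}. If $T$ is M\"obius bounded and weakly homogeneous, then its weights are $\beta$-regular for some $\beta<1$, and $T$ is stably similar to $W$. Every such sequence occurs. No continuity or multiplicativity of $\varphi\mapsto S_\varphi$ is assumed. For contractions, $T$ is similar to $W$, and this classifies the weakly homogeneous contractions in $B_n(\D)$ (Theorem \ref{contr}).

If $T$ is uniformly weakly homogeneous, then $W$ is similar to the shift $T^{(X)}$ with weights
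\begin{equation}\label{PX}
P_k[v]=|(k+1)^{(I-X)/2}v|^2,
\end{equation}
where $X$ is a matrix with positive eigenvalues, unique up to conjugacy (Theorem \ref{unif}). Every such $X$ occurs. A Jordan block of size two answers Question \ref{Q}(a) negatively, whereas Question \ref{Q}(b) has an affirmative answer in every $B_n(\D)$ (Theorem \ref{group}).

Earlier results concern operators given in a special form. Lef\`evre, Li, Queff\'elec and Rodr\'iguez-Piazza \cite{LLQR} proved that $\mb$ acts boundedly by composition on a scalar weighted Hardy space exactly when the weight is slowly oscillating; see also Hou and Jiang \cite{HJ}. Our regularity condition is a matrix form of slow oscillation. Weak homogeneity of certain triangular operators was studied in \cite{Gh,JJK}. Ji and Yao \cite{JY} list the characterization of weakly homogeneous operators as an open problem. They construct strongly irreducible logarithmic examples, in every rank at least two, which are not similar to homogeneous operators. Logarithms also enter \eqref{PX} when $X$ is not diagonalizable; what we need from these weights is a uniform bound for the intertwiners.

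Shields \cite{Sh} conjectured that $\|T^k\|=O(k^{1/2})$ for M\"obius bounded operators. This fails in general \cite{BoM}, although growth is always polynomially slower than linear \cite{Ar}. Our theorem yields the conjecture for all weakly homogeneous Cowen--Douglas operators.

Section 2 establishes the regularity of the weights. Section 3 proves stable similarity, by iterating averages of the rotation intertwiners. Section 4 passes to similarity, and Section 5 treats Question \ref{Q}.

\section{Jets and the associated weighted shift}

We write $\asymp$ for two-sided estimates, of numbers or of positive matrices. The measure $d\theta$ on the circle is normalized, and operator integrals are weak. For $\lambda>0$, the shift $T^{(\lambda)}$ on the space $\HH^{(\lambda)}$ with kernel $(1-z\bar w)^{-\lambda}$ is homogeneous, and $\|z^k\|^2\asymp(k+1)^{1-\lambda}$ there.

Let $\HH$ be a space of rank $n$ with kernel $K$. Put
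\[
|v|_z^2=K(z,z)^{-1}[v]=\min\{\|f\|^2:f(z)=v\},\qquad J_M=\HH/z^M\HH .
\]
Thus $J_M$ is the space of all jets of length $M$ at $0$. If $ST=\varphi(T)S$, then $f(\varphi(w))=0$ implies $(Sf)(w)=0$. Hence $Sf=g\cdot(f\circ\varphi)$ for a holomorphic matrix function $g$, the \emph{symbol} of $S$ (cf.\ \cite[Section 2]{Gh}). The quantity
\[
|S|_\infty=\sup\{|g(z)v|_z: z\in\D,\ |v|_{\varphi(z)}\le1\}
\]
is submultiplicative and at most $\|S\|$. Likewise, an operator intertwining the shifts on two such spaces is a multiplier $m:\HH_1\to\HH_2$. By \eqref{weights},
\begin{equation}\label{gr}
\|m(0)\|_{\GG_1\to\GG_2}\le\|m\|_{\HH_1\to\HH_2}.
\end{equation}

Following the use of product kernels in \cite{Gh}, let $\hat\HH$ be the space with kernel $\hat K=K/(1-z\bar w)$. It consists of the sums $\sum z^jf_j$ with $f_j\in\HH$, and the squared norm is the minimum of $\sum\|f_j\|^2$. Scalar $H^\infty$ functions multiply $\hat\HH$ contractively. An operator $Sf=g\cdot(f\circ\varphi)$ from $\HH_1$ to $\HH_2$ has norm at most $C$ exactly when the kernel
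\[
C^2K_2(z,w)-g(z)K_1(\varphi(z),\varphi(w))g(w)^*
\]
is non-negative definite. Multiplying by the Szeg\H{o} kernel, we get
\begin{equation}\label{hat}
\|(\varphi')^{1/2}S\|_{\hat\HH_1\to\hat\HH_2}\le\|S\|_{\HH_1\to\HH_2}.
\end{equation}

\subsection{Regular weights}
Put $P(t)=P_{\lfloor t\rfloor}$. If $P$ is $\beta$-regular and $s>\beta$, then
\begin{equation}\label{moment}
\int_\D|z|^{2l}P\Big(\frac t{1-|z|}\Big)(1-|z|)^{s-1}dA\asymp\frac{P(t(l+1))}{(l+1)^s},\qquad t\ge1,\ l\ge0 .
\end{equation}
Indeed, with $u=(l+1)(1-|z|)$, the matrix in the integrand is at most $C\max(u^\alpha,u^{-\beta})P(t(l+1))$, and it is comparable to $P(t(l+1))$ for $\frac14\le u\le\frac12$. Similarly, splitting the sum at $k=1/(1-|z|)$ gives
\begin{equation}\label{diag}
\sum_k|z|^{2k}P_k^{-1}\asymp\frac1{1-|z|}\,P\Big(\frac1{1-|z|}\Big)^{-1}\qquad\text{if }\beta<1 .
\end{equation}

\begin{lemma}\label{model}
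If $P$ is $\beta$-regular with $\beta\le1$, then $H^2(P)$ is a space of rank $n$, and
\begin{equation}\label{deriv}
\|f\|^2\asymp|f(0)|^2+\int_\D P\Big(\frac1{1-|z|}\Big)[f'(z)]\,(1-|z|)\,dA .
\end{equation}
Its shift $W$ is weakly homogeneous and satisfies $\|W^k\|\le C(k+1)^{\beta/2}$. If $\beta<1$, then $W$ is M\"obius bounded.
\end{lemma}

\begin{proof}
The bound for $W^k$ is immediate. The powers of the backward shift $B$ also grow polynomially, so $(f-f(w))/(z-w)=B(I-wB)^{-1}f$ lies in the space. Formula \eqref{deriv} is \eqref{moment} with $s=2$. A change of variables in it shows that composition with each $\varphi\in\mb$ is bounded.

For $0\le a<1$, the function $\varphi_a+a$ has non-negative Taylor coefficients. If $\beta<1$, comparison of matrix entries therefore gives $\|\varphi_a(W)+a\|\le C\|\varphi_a(T^{(1-\beta)})+a\|$, which is bounded in $a$. Since rotations act unitarily on $H^2(P)$, the last assertion follows.
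\end{proof}

\subsection{Three useful lemmas}

\begin{lemma}\label{select}
If $T$ is weakly homogeneous, then the $S_\varphi$ can be chosen so that $\|S_\varphi^{\pm1}\|\le C(1-|\varphi(0)|)^{-p}$ for some $p$. The intertwiners $S_\theta$ for the rotations $e^{i\theta}z$ can also be chosen measurably.
\end{lemma}

\begin{proof}
The triples $(\varphi,S,S^{-1})$ with $\|S^{\pm1}\|\le N$ and $ST=\varphi(T)S$ form a Polish space, with the strong topology on the operators. Its projection to $\mb$ is analytic, and has positive Haar measure for some $N$. By Steinhaus' theorem, the bound $N^2$ is available on a neighbourhood of the identity. Each $\varphi$ is a product of at most $C+C\log\frac1{1-|\varphi(0)|}$ elements of that neighbourhood. The measurable choice follows from the Jankov--von Neumann selection theorem.
\end{proof}

The next lemma uses the classical Pl\"ucker formula for osculating bundles.

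\begin{lemma}\label{plucker}
Consider a Hilbert space of holomorphic $\C^n$-valued functions, with bounded evaluations, in which all finite jets are attained. Suppose that for each $|w|\le\frac12$ it carries an invertible operator $Sf=g_w\cdot(f\circ\varphi_w)$ with $\|S^{\pm1}\|\le C_0$ and $|\det g_w(w)|^{\pm1}\le C_0$. Define $P_k$ by \eqref{weights} and put $x_k=-\log\det P_k$. Then
\[
x_k\le x_l+C+C\log\frac{k+1}{l+1},\qquad k\ge l,
\]
where $C$ depends only on $C_0$ and $n$.
\end{lemma}

\begin{proof}
Define $P_l(w)$ as in \eqref{weights}, with $z-w$ in place of $z$, and put
\[
x_l(w)=-\log\det P_l(w)+2nl\log(1-|w|^2).
\]
The operator $S$ takes the leading term $z^lv$ to $(1-|w|^2)^{-l}(z-w)^lg_w(w)v$. Hence $x_l(w)=x_l+O(1)$ for $|w|\le\frac12$.

Let $G_l(w)$ be the Gram matrix of the Taylor coefficient functionals at $w$ of orders at most $l$. Its successive Schur complements are the matrices $P_j(w)^{-1}$. For a holomorphic frame with Gram matrix $G$, one has $\partial\bar\partial\log\det G=\tr(G^{-1}G^\perp)$, where $G^\perp$ is the Gram matrix of the derivatives of the frame modulo its span. The derivative of the $j$th coefficient functional is $j+1$ times the next one. Therefore
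\[
\partial\bar\partial\log\det G_l(w)=(l+1)^2\tr\big(P_l(w)P_{l+1}(w)^{-1}\big).
\]
Use $\tr Y\ge n+\log\det Y$ for $Y=(1-|w|^2)^2P_l(w)P_{l+1}(w)^{-1}$ to obtain
\[
(1-|w|^2)^2\,\partial\bar\partial\sum_{j\le l}\big(x_j(w)-x_j\big)\ge(l+1)^2\big(x_{l+1}(w)-x_l(w)\big).
\]
Integrate against a smooth probability density supported in $|w|<\frac12$. After integration by parts, the left side is $O(l+1)$. So the mean of $x_{l+1}(w)-x_l(w)$ is at most $C/(l+1)$, and we sum over $l$.
\end{proof}

Since $\varphi_a(T)+a=(1-|a|^2)T(I-\bar aT)^{-1}$, a M\"obius bounded operator satisfies the Kreiss condition
\begin{equation}\label{kreiss}
(1-|\zeta|)\,\|(I-\zeta T)^{-1}\|\le C_0,\qquad\zeta\in\D .
\end{equation}
In particular, $\|T^j\|\le C(j+1)$. We write $\|\cdot\|_p$ for Schatten norms.

\begin{lemma}\label{HS}
If an $m\times m$ matrix $A$ satisfies \eqref{kreiss}, then $\sum_{j<L}\|A^j\|_2^2\le CmL$, where $C$ depends only on $C_0$.
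\end{lemma}

\begin{proof}
Let $L\ge2$, $r=1-1/L$ and $\psi_\zeta=L^{-1}(I-r\zeta A)^{-1}$. Let $\zeta,\eta$ run over a coset in $\T$ of the $L$th roots of unity. The resolvent identity gives $\|\psi_\zeta\psi_\eta\|\le C/(1+L|\zeta-\eta|)$.

Let $N(s)$ be the total number of singular values $\ge s$ of the matrices $\psi_\zeta^2$. The corresponding singular vectors form isometries $U_\zeta,V_\zeta$ with $V_\zeta^*\psi_\zeta^2U_\zeta\ge sI$. The block matrix $B=(V_\zeta^*\psi_\zeta\psi_\eta U_\eta)$ has rank at most $m$, trace at least $sN(s)$, and $\|B\|_2^2\le CN(s)$. Since $|\tr B|^2\le m\|B\|_2^2$, we get $N(s)\le Cm/s^2$. The singular values are bounded, so
\[
\sum_\zeta\|\psi_\zeta^4\|_2^2\le\sum_\zeta\|\psi_\zeta^2\|_4^4\le Cm .
\]
Average over the cosets. Parseval's identity gives $L^{-7}\sum_j\binom{j+3}3^2r^{2j}\|A^j\|_2^2\le Cm$, whence $\sum_{L/2\le j<L}\|A^j\|_2^2\le CmL$. Now sum dyadically.
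\end{proof}

\subsection{Regularity of the associated weights}
For a polynomial $x$ of degree less than $d$, put
\[
P_{l,d}[x]=\min\{\|f\|^2:f=z^lx+O(z^{l+d})\}.
\]
Then $\det P_{l,d}=\prod_{l\le j<l+d}\det P_j$. A hat denotes the corresponding object for $\hat\HH$.

\begin{proposition}\label{regular}
Let $T$ be M\"obius bounded and weakly homogeneous. For each $d$, we have $P_{l,d}\asymp(l+1)\hat P_{l,d}$, and $(P_{l,d})_l$ is $1$-regular. Moreover, $P$ is $\beta$-regular for some $\beta<1$.
\end{proposition}

\begin{proof}
The shift on $\hat\HH$ is a contraction, so $\hat P_{l,d}$ decreases in $l$. By Lemma \ref{select} and \eqref{hat}, Lemma \ref{plucker} applies to $K$, to $\hat K$ and to $K^M=K+\hat K/M$, with constants independent of $M\ge1$. Two ordered positive matrices with comparable determinants are comparable. Hence $\hat P_{2l+1,d}\asymp\hat P_{l,d}$, and $(\hat P_{l,d})_l$ is $0$-regular. Testing with $\sum_{j\le l}z^{l-j}f_j$, where $f_j\in z^j\HH$, also gives
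\begin{equation}\label{super}
\hat P_l^{-1}\ge\Sigma_l:=\sum_{j\le l}P_j^{-1}.
\end{equation}

Let $M$ be large. Denote by $x_l,y_l,x_l^M$ the numbers in Lemma \ref{plucker} for the kernels $K,\hat K/M,K^M$. Then $x_l^M\ge\max(x_l,y_l)$, and $y_l=y_M+O(1)$ for $M/16\le l\le M$. The operator $A$ induced by $T$ on $J_M$ satisfies \eqref{kreiss}. Comparing Gram determinants and using Lemma \ref{HS}, we find
\[
\sum_{l<M}(x_l^M-x_l)=\log\det\Big(I+\frac1M\sum_{j<M}A^jA^{*j}\Big)\le CM .
\]
Choose $l_1\in[M/8,M/4]$ and $l_2\in[3M/4,M)$ with $x^M_{l_i}\le x_{l_i}+C$. In \eqref{super} for $l=M$, keep the terms with $M/16\le j\le M/8$. Concavity of $\log\det$ and Lemma \ref{plucker} give $y_M\ge x_{l_1}-C$. Thus, for $M/4\le l\le3M/4$,
\[
x_l^M\le x^M_{l_1}+C\le y_M+C',\qquad x_l\ge x_{l_2}-C\ge y_M-C'.
\]
So $x_l$, $y_l$ and $x_l^M$ differ by $O(1)$ in this range. Take $M=2l$ with $l$ large. The form $P_{l,d}$ belonging to $K^M$ lies below both $P_{l,d}$ and $M\hat P_{l,d}$, and the three determinants are comparable. This proves the assertions about $P_{l,d}$.

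Now \eqref{super} and $1$-regularity give $\Sigma_l\asymp(l+1)P_l^{-1}$. Hence $\Sigma_{l-1}\le(1-\frac c{l+1})\Sigma_l$ for some $c\in(0,1)$. Iterating, we get $\Sigma_l\le C(\frac{l+1}{k+1})^c\Sigma_k$ for $k\ge l$. Thus $P$ is $(1-c)$-regular.
\end{proof}

\section{M\"obius bounded weakly homogeneous operators}

Write $\HH_1\prec\HH_2$ if
\begin{equation}\label{retract}
I_{\HH_1}=\int_\Omega B_\omega A_\omega\,d\omega
\end{equation}
for bounded measurable families of multipliers $A_\omega:\HH_1\to\HH_2$ and $B_\omega:\HH_2\to\HH_1$ on a standard probability space. This relation is transitive. It makes the shift on $\HH_1$ similar to a direct summand of the shift on $L^2(\Omega;\HH_2)$. By Pe\l czy\'nski's decomposition method, $\HH_1\prec\HH_2\prec\HH_1$ implies stable similarity.

\subsection{Averaging over the rotations}
In this subsection $\HH$ is a space of rank $n$ with the following properties.
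\begin{itemize}
\item[(H1)] There is a measurable family $S_\theta f(z)=g_\theta(z)f(e^{i\theta}z)$ with $\|S_\theta^{\pm1}\|\le C$ and $g_\theta(0)=I$.
\item[(H2)] The weights $P$ are $1$-regular.
\item[(H3)] $\|T^j\|\le C(j+1)$, and $\|(T-w)f\|\ge c(1-|w|)^q\|f\|$ for some $q$.
\end{itemize}
Let $\A$ be the multiplier algebra of $\HH$, and put $\Phi(m)=\int S_\theta mS_\theta^{-1}d\theta$ for $m\in\A$. We convolve families by $(X*Y)_\theta=\int X_{\theta-t}Y_t\,dt$, and $p(S)$ denotes a polynomial in $S$ for this product. We write $\delta_N$ for any quantity bounded by $C^N/\sqrt{N!}$ with $C$ independent of $N$ and $M$.

\begin{lemma}\label{fast}
We have $|S^{*N}_\theta-S^{*(N+1)}_\theta|_\infty\le\delta_N$. If $m\in\A$ and $m(0)=0$, then $|\Phi^Nm|_\infty\le\delta_N|m|_\infty$.
\end{lemma}

\begin{proof}
Fix $0<r<1$, and use the norms $|\cdot|_z$ to define $L^2$ on the circle $|z|=r$. On this space $Q=\int S_\theta\,d\theta$ is an integral operator whose kernel is bounded independently of $r$. Thus $\|Q\|_2\le C$. It preserves each $z^kH^2$, $k\in\mathbb Z$, and on $z^kH^2/z^{k+1}H^2$ it induces $I$ if $k=0$ and $0$ otherwise. Let $\Pi_k$ be the projection onto $z^kH^2\ominus z^{k+1}H^2$. Then $Q=\Pi_0+V$ with $V$ strictly lower triangular.

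Put $\rho_k=\|\Pi_kV\|$. Iterating $\|\Pi_kVx\|^2\le\rho_k^2\sum_{j<k}\|\Pi_jx\|^2$ gives the known estimate (cf.\ \cite{Gil})
\[
\|V^N\|^2\le\sum_{k_1<\dots<k_N}\rho_{k_1}^2\cdots\rho_{k_N}^2\le\|V\|_2^{2N}/N!.
\]
Since $\Pi_0V^j\Pi_0=0$ for $j\ge1$,
\[
Q^{N+1}-Q^N=V^{N+1}-V^N+\sum_{i+j=N}V^i\Pi_0V^j ,
\]
which has norm at most $\delta_N$. As $Q$ has a bounded kernel, the kernel of $Q(Q^{N-2}-Q^{N-1})Q$ is pointwise at most $\delta_N$. Its value at $(z,e^{i\theta}z)$ is the symbol of $S_\theta^{*N}-S_\theta^{*(N+1)}$.

On matrix functions, $\Phi$ likewise has a bounded kernel. It maps $z^kH^2$ into $z^{k+1}H^2$ for $k\ge1$. So its $N$th power on $zH^2$ has norm at most $\delta_N$, and one more application of $\Phi$ gives the pointwise bound.
\end{proof}

The main difficulty is to convert these pointwise estimates into operator norm estimates. We first do so with a polynomial loss.

\begin{lemma}\label{apriori}
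For $m\in\A$, we have $\|m\|_{J_M}\le CM^{2q+2}|m|_\infty$.
\end{lemma}

\begin{proof}
Let $|m|_\infty\le1$ and $\|f\|\le1$. Let $F(w)\in\HH$ be the function of least norm with value $m(w)f(w)$ at $w$. Then $F$ is smooth, $\|F(w)\|\le1$ and $(T-w)^*F(w)=0$. The function $\bar\partial F(w)$ vanishes at $w$, so $\bar\partial F=(T-w)h$. Differentiation gives $(T-w)^*(T-w)h=F$, whence $\|h(w)\|\le C(1-|w|)^{-2q}$.

Solve $\bar\partial u=h$ on $|w|<1-\frac1{2M}$ by the Cauchy transform. On that disc, $F-(T-w)u=\sum w^jf_j$ is holomorphic and bounded by $CM^{2q}$. Evaluating this element of $\HH$ at $w$ shows that $mf\equiv\sum_{j<M}T^jf_j$ modulo $z^M$. Cauchy's estimates and (H3) finish the proof.
\end{proof}

The loss will be removed by means of products of $\nu=2(2^n-1)$ multipliers.

\begin{lemma}\label{tame}
Let $b$ be a holomorphic matrix function. Suppose that $Df=(bf)'$ is bounded from $\HH$ to an $L^2$ space with a matrix weight on a subdisc of $\D$. If $m_i\in\A$, $\|m_i\|\le1$ and $|m_i|_\infty\le\varepsilon\le1$, then
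\[
\|Dm_1\cdots m_\nu\|\le C_n\varepsilon\|D\| .
\]
\end{lemma}

\begin{proof}
Put $\kappa=2^n-1$. By the Nagata--Higman theorem \cite{Hi}, products of length $\kappa$ vanish in any complex associative algebra satisfying $x^n=0$. Hence, in the free algebra, $x_1\cdots x_\kappa$ lies in the ideal generated by the $n$th powers of polynomials without constant term. Substitute the $m_i(z)$ and apply the Cayley--Hamilton theorem to these powers. We obtain
\[
m_1\cdots m_\kappa=\sum_jc_jw_j,\qquad m_{\kappa+1}\cdots m_\nu=\sum_j\tilde c_j\tilde w_j .
\]
Here the number of terms depends only on $n$, the $w_j,\tilde w_j$ are words in the $m_i$ (possibly empty), and the $c_j,\tilde c_j$ are scalar holomorphic functions bounded by $C_n\varepsilon$.

The operator $D_0=Dm_1\cdots m_\kappa-\sum c_jDw_j$ has norm at most $C_n\|D\|$, and it is multiplication by $\sum c_j'bw_j$. It therefore commutes with scalar functions, and
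\[
Dm_1\cdots m_\nu=\sum_jc_jDw_jm_{\kappa+1}\cdots m_\nu+\sum_j\tilde c_jD_0\tilde w_j .
\]
The functions $c_j,\tilde c_j$ now act on the $L^2$ space, which gives the estimate.
\end{proof}

\begin{proposition}\label{engine}
Under {\rm(H1)--(H3)}, we have $\HH\prec\GG\prec\HH$.
\end{proposition}

\begin{proof}
Let $\tau(M)\ge1$ be the least constant such that
\[
\|m_1\cdots m_\nu\|_{J_M}\le\tau(M)\max_i|m_i|_\infty\qquad(m_i\in\A,\ \|m_i\|\le1).
\]
By Lemma \ref{apriori}, $\tau(M)\le CM^{2q+2}$. We shall prove that $\tau$ is bounded. Inserting factors $S_tS_t^{-1}$ shows that the same inequality holds, up to a constant, for intertwiners of arbitrary rotations in place of the $m_i$.

\emph{Step 1: the limit of the averages.}
Put $p_N(x)=1-(1-x^{\nu N})^\nu$. Then $p_{N+1}-p_N=(x^N-x^{N+1})^\nu q_N$, where the coefficients of the polynomial $q_N$ have absolute sum at most $C^N$. By Lemma \ref{fast}, $\|(p_{N+1}-p_N)(S)_\theta\|_{J_M}\le\tau(M)\delta_N$. So $p_N(S)_\theta$ converges on $J_M$ to an operator $Z_\theta$, and
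\begin{equation}\label{approx}
\|Z_\theta-p_N(S)_\theta\|_{J_M}\le\tau(M)\delta_N,\qquad\|p_N(S)_\theta\|\le C^N .
\end{equation}
Fix a sufficiently large constant $C_1$. Let $N=N(M)$ be the least positive integer with $\tau(M)C_1^N/\sqrt{N!}\le\frac12$. For every fixed $C$, we then have $C^N\le C'\tau(M)^{1/4}$. In particular,
\begin{equation}\label{Lambda}
\Lambda(M):=\sup_\theta\|Z_\theta\|_{J_M}\le C^N\le C'\tau(M)^{1/4}.
\end{equation}

\emph{Step 2: factorization through $\GG$.}
The operators $Q_k=\int e^{-ik\theta}S_\theta\,d\theta$, $k\in\mathbb Z$, satisfy $Q_{k+1}T=TQ_k$. On $z^l\HH/z^{l+1}\HH$, the operator $Q_k$ induces $I$ if $l=k$ and $0$ otherwise. Hence the Fourier coefficient $E_k=\lim_jp_j(Q_k)$ of $Z$ is the Riesz projection of $Q_k$ on $J_M$ at $1$. It vanishes unless $0\le k<M$. For those $k$, it has range in $z^kJ_M$, kills $z^{k+1}J_M$, and induces the identity on the quotient. Also $E_{k+1}T=TE_k$.

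Put $\GG_M=\GG/z^M\GG$. Define $a:\GG_M\to J_M$ by $a(z^kv)=E_kx$, where $x$ is any jet of the form $z^kv+O(z^{k+1})$. Define $b:J_M\to\GG_M$ by taking the $k$th coefficient of $bx$ to be that of $E_kx$. Both maps commute with $z$, and $ab=\sum E_k=Z_0$. Parseval's identity for $Z$ and $Z^*$ gives
\[
\sum_k\|E_kx\|^2\le\Lambda(M)^2\|x\|^2,\qquad\Big\|\sum_kE_kx_k\Big\|^2\le\Lambda(M)^2\sum_k\|x_k\|^2 .
\]
By \eqref{weights}, $\|a\|,\|b\|\le\Lambda(M)$. The maps are compatible as $M$ varies, so they are given by formal matrix power series with $a(0)=b(0)=I$. Since $\Lambda$ grows polynomially, $bf$ converges on $\D$ for every $f\in\HH$. Since evaluations are onto, $b$ itself is holomorphic on $\D$.

\emph{Step 3: invertibility of an average.}
The multiplier $u=\Phi^N(I-p_N(S)_0)$ has $\|u\|\le C^N$ and, by Lemma \ref{fast}, $|u|_\infty\le\delta_N$. Hence $\|u^\nu\|_{J_M}\le\tau(M)\delta_N$. By \eqref{approx}, the operator $\tilde u=I-\Phi^N(ab)$ on $J_M$ is within $\tau(M)\delta_N$ of $u$. For $C_1$ large, it follows that $\|\tilde u\|\le C^N$ and $\|\tilde u^\nu\|\le\frac12$. Therefore
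\begin{equation}\label{inverse}
\|(\Phi^N(ab))^{-1}\|_{J_M}\le C^N .
\end{equation}
Here $\Phi^N(ab)=\int U_\omega abU_\omega^{-1}d\omega$, where $U_\omega=S_{\omega_1}\cdots S_{\omega_N}$. Consequently,
\begin{equation}\label{lower}
\|x\|_{J_M}\le C^N\sup_\omega\|bU_\omega^{-1}x\|_{\GG_M}.
\end{equation}

\emph{Step 4: boundedness of $\tau$.}
Put $(Bf)(z)=(bf)(e^{-1/M}z)$. Then $\|bf\|_{\GG_M}\le e\|Bf\|_\GG$ and
\[
\|B\|_{\HH\to\GG}\le\sum_{j\ge1}e^{1-j}\Lambda(jM).
\]
By \eqref{deriv} and Lemma \ref{tame}, $\|Bm_1\cdots m_\nu\|\le C\|B\|\max|m_i|_\infty$ whenever $\|m_i\|\le1$; the term at the origin in \eqref{deriv} is estimated directly. Apply this to the multipliers $U_\omega^{-1}m_iU_\omega$, divided by $C^N$, and use \eqref{lower} and \eqref{Lambda}. We obtain
\[
\tau(M)\le C\,\tau(M)^{1/4}\sum_{j\ge1}e^{-j}\tau(jM)^{1/4}.
\]
Thus a bound $\tau(M)\le AM^p$, valid for all $M$ with $p\le2q+2$, implies the bound $\tau(M)\le C_2A^{1/2}M^{p/2}$, where $C_2$ is independent of $A$ and $p$. Iteration gives $\tau\le C_2^2$.

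It follows that $a:\GG\to\HH$ and $b:\HH\to\GG$ are bounded multipliers. We can now use one $N$ in \eqref{inverse} for all $M$, so $\Phi^N(ab)$ is invertible on $\HH$. Let $R_\theta$ be the unitary rotation on $\GG$, and put $R_\omega=R_{\omega_1+\dots+\omega_N}$. The multipliers
\[
A_\omega=R_\omega bU_\omega^{-1},\qquad B_\omega=(\Phi^N(ab))^{-1}U_\omega aR_\omega^{-1}
\]
show that $\HH\prec\GG$. Finally, $\int(R_\theta bS_\theta^{-1})(S_\theta aR_\theta^{-1})\,d\theta=(ba)(0)=I$, so $\GG\prec\HH$.
\end{proof}

\subsection{The structure theorem}
To achieve $g_\theta(0)=I$ we pass to a subspace.

\begin{lemma}\label{normal}
If $T$ is weakly homogeneous, then for some $d$ there is an invariant subspace $\HH'\supseteq z^d\HH$ which, realized as a space of rank $n$, satisfies {\rm(H1)}.
\end{lemma}

\begin{proof}
Let $\A_k$ be the algebra induced on $J_k$ by the multipliers. Each element of its unit group $\A_k^\times$ is an exponential, and so lifts to an invertible multiplier. Such lifts can be chosen continuously near each point.

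The $S_\theta$ of Lemma \ref{select} induce a measurable homomorphism from $\T$ into the normalizer of $\A_k^\times$ modulo $\A_k^\times$. This quotient is a Lie group, so the homomorphism is continuous and lifts to a one-parameter group $e^{\theta Y}$. The element $e^{2\pi Y}\in\A_k^\times$ has a logarithm $L\in\A_k$ which is a polynomial in it. Replacing $Y$ by $Y-L/2\pi$ makes the group $2\pi$-periodic.

Do this first for $k=1$. After multiplication by a character, the resulting grading of $J_1$ has degrees in $[0,d]$ for some $d$. Next take $k=d+1$. Changing $Y$ by an element of $\A_k$, we arrange that it induces the chosen generator on $J_1$. Then $e^{2\pi Y}$ is the identity modulo $z$. We take its nilpotent logarithm for $L$, so the action on $J_1$ is unchanged.

Thus $J_{d+1}$ is graded, $z$ has degree one, and all elements of degree greater than $d$ lie in $zJ_{d+1}$. Let $\HH'$ be the preimage of the part of degree at least $d$. Then $\HH'\supseteq z^d\HH$, and $z\HH'$ is the preimage of the part of degree greater than $d$. Hence $e^{\theta Y-id\theta}$ is the identity on $\HH'/z\HH'$.

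On $J_{d+1}$, the elements $e^{\theta Y-id\theta}S_\theta^{-1}$ lie in a compact subset of $\A_{d+1}^\times$. Lift them measurably to uniformly bounded multipliers $m_\theta$ with uniformly bounded inverses, and restrict $m_\theta S_\theta$ to $\HH'$. This is the required family. Finally, $T-w$ on $\HH'$ is bounded below with index $-n$, and $\bigcap_k z^k\HH'=0$. So $\HH'$ can be realized as a space of rank $n$.
\end{proof}

\begin{theorem}\label{main}
Let $T^*\in B_n(\D)$. If $T$ is M\"obius bounded and weakly homogeneous, then its weights $P$ are $\beta$-regular for some $\beta<1$, and $\HH\prec\GG\prec\HH$. In particular, $T$ is stably similar to its associated shift. Conversely, every such sequence $P$ defines a M\"obius bounded weakly homogeneous shift on $H^2(P)$.
\end{theorem}

\begin{proof}
Regularity and the converse are Proposition \ref{regular} and Lemma \ref{model}. Let $\HH'$ be as in Lemma \ref{normal}. Its weights arise from $P_{l,d+1}$ by passing to a fixed subquotient of $J_{d+1}$, so it satisfies (H2). By Lemma \ref{select}, $\varphi_w(T)=(I-\bar wT)^{-1}(T-w)$ is bounded below by $c(1-|w|)^{2p}$. Together with \eqref{kreiss}, this gives (H3). Hence $\HH'\prec\GG'\prec\HH'$.

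Since $z^d\HH\subseteq\HH'\subseteq\HH$, the operator $z^dI_\HH$ is an integral as in \eqref{retract} of factorizations through $\GG'$. Both $\HH$ and $\GG'$ have weakly homogeneous shifts, the latter by Lemma \ref{model}. Conjugating by their intertwiners gives such an integral for $\varphi_{1/2}^dI_\HH$, and hence for $(z-\frac12)^dI_\HH$. As $z^d$ and $(z-\frac12)^d$ are coprime, $\HH\prec\GG'$. In the same way, $\GG'\prec\HH$.

Evaluating these factorizations at $0$ and using \eqref{gr}, we get $\GG\prec\GG'\prec\GG$. Transitivity completes the proof.
\end{proof}

For later use, take $A_\omega,B_\omega$ which give $\HH\prec\GG$. By \eqref{gr}, the integrals $a=\int B_\omega A_\omega(0)\,d\omega$ and $b=\int B_\omega(0)A_\omega\,d\omega$ define multipliers
\begin{equation}\label{ab}
a:\GG\to\HH,\qquad b:\HH\to\GG,\qquad a(0)=b(0)=I .
\end{equation}
Lemma \ref{model} also yields Shields' conjecture for this class.

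\begin{corollary}
A M\"obius bounded weakly homogeneous operator $T$ in $B_n(\D)$ satisfies $\|T^k\|=O(k^{1/2-\varepsilon})$ for some $\varepsilon>0$.
\end{corollary}

\section{Similarity and weakly homogeneous contractions}

For a regular sequence $P$, let $\mathfrak a$ be the algebra of constant matrices which are bounded on $\GG=H^2(P)$. Write $\mathfrak a=\mathfrak s\oplus\mathfrak r$, where $\mathfrak r$ is the radical and $\mathfrak s\cong\bigoplus_i\mathcal M_{n_i}(\C)$ is a Wedderburn complement.

\begin{proposition}\label{free}
Let $T$ be as in Theorem \ref{main}. Suppose that {\rm(a)} $T$ is similar to a contraction, or {\rm(b)} $W$ is similar to a direct sum of operators $T^{(\lambda)}$, $\lambda>0$. Then $T$ is similar to $W$.
\end{proposition}

\begin{proof}
In case (a) we may assume that $T$, and hence $W$, is a contraction. The matrix units of $\mathfrak s$ identify $\GG$ with $\bigoplus\GG_i\otimes\C^{n_i}$, up to equivalence of norms. In case (b), $\mathfrak a$ is block triangular, and we may take $\GG_i=\HH^{(\lambda_i)}$ with distinct $\lambda_i$.

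The Taylor coefficients of a multiplier $m$ of $\GG$ lie in $\mathfrak a$, because $P_{k+j}\asymp P_k$ for fixed $j$. Let $\pi:\mathfrak a\to\mathfrak s$ be the quotient homomorphism, and let $\mu$ be the $(p,q)$ entry of the $i$th block of $\pi(m)$. Then $\mu(z)$ is an eigenvalue of $e_{1p}m(z)e_{q1}$, so $\|\mu\|_\infty\le C\|m\|$. Moreover, $\mu$ multiplies $\GG_i$ with norm at most $C\|m\|$. In case (a) this is von Neumann's inequality, and in case (b) we have $\mu=e_{1p}me_{q1}$ on $\GG_i$.

By \eqref{retract}, $T$ is similar to the shift on the range of the idempotent $E$ on $L^2(\Omega;\GG)$ with integral kernel $A_\omega B_{\omega'}$. The kernel $\pi(A_\omega B_{\omega'})$ defines a bounded idempotent $E'$. The operator $I+(2E'-I)(E-E')$ intertwines $E$ with $E'$. It is invertible, because its difference from $I$ has an $\mathfrak r$-valued kernel and is therefore nilpotent.

Now $E'=\bigoplus E_i$, where $E_i$ acts on $\GG_i\otimes L^2(\Omega;\C^{n_i})$. Here $E_i(z)$ is a bounded holomorphic function whose values are Hilbert--Schmidt idempotents on $L^2(\Omega;\C^{n_i})$. These have a constant finite rank $r_i$. Apply the Beurling--Lax--Halmos theorem to the range of $E_i$ on the Hardy space. It gives
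\[
E_i=\Theta\Psi,\qquad\Psi\Theta=I_{r_i},
\]
with $\Theta$ inner and $\Psi$ bounded and holomorphic. We claim that $\Theta$ and $\Psi$ are multipliers for $\GG_i$. If the shift on $\GG_i$ is a contraction, this is the operator-valued von Neumann inequality.

Otherwise $\GG_i=\HH^{(\lambda)}$ with $\lambda<1$. The weights increase, so the squared norm is a positive combination of squared $H^2$ norms of Taylor tails. Multiplication by an inner function does not decrease these. Thus $\|h\|\le\|\Theta h\|$ for $h\in H^2$, and $\Psi$ is a multiplier. For scalar $u\in\HH^{(\lambda)}$ we also get $\|u\Psi\|\le\|uE_i\|\le C\|u\|$, for functions with Hilbert--Schmidt values. Since
\[
\|f\|^2\asymp|f(0)|^2+\int_\D|f'|^2(1-|z|)^\lambda dA,
\]
it follows that $\int|u|^2(\|E_i'\|_2^2+\|\Psi'\|_2^2)(1-|z|)^\lambda dA\le C\|u\|^2$, where primes now denote derivatives. The identity $\Theta'=(E_i'-\Theta\Psi')\Theta$ shows that $\Theta$ is a multiplier too.

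Thus $T$ is similar to the matrix weighted shift on $\bigoplus\GG_i\otimes\C^{r_i}$. That shift is its own associated shift, so by \eqref{gr} it is similar to $W$.
\end{proof}

\begin{theorem}\label{contr}
Let $T^*\in B_n(\D)$. Then $T$ is weakly homogeneous and similar to a contraction if and only if it is similar to the shift on a space $H^2(P)$ with
\[
P_{k+1}\le P_k\le CP_{2k+1},\qquad k\ge0 .
\]
Two such sequences $P,\tilde P$ give similar shifts if and only if $P_k\asymp h^*\tilde P_kh$ for some $h\in GL_n(\C)$.
\end{theorem}

\begin{proof}
A contraction is M\"obius bounded and has decreasing weights. Apply Theorem \ref{main} and Proposition \ref{free}. The converse is Lemma \ref{model}, and the last assertion follows from \eqref{gr}.
\end{proof}

Even without M\"obius boundedness, this determines the form of the Hermitian bundle.

\begin{corollary}
If the shift on a space of rank $n$ with kernel $K$ is weakly homogeneous, then
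\[
K(z,z)\asymp\Theta(z)P\Big(\frac1{1-|z|}\Big)^{-1}\Theta(z)^*
\]
for a holomorphic $\Theta:\D\to GL_n(\C)$ and a sequence $P$ as in Theorem \ref{contr}.
\end{corollary}

\begin{proof}
If $f=\sum z^jf_j\in\hat\HH$, then division in $H^2(\HH)$ gives $f-\sum w^jf_j\in(z-w)\hat\HH$. Hence $\hat\HH$ is a space of rank $n$. By \eqref{hat}, its shift is a weakly homogeneous contraction. Apply Theorem \ref{contr} and \eqref{diag}.
\end{proof}

\section{Uniformly bounded intertwiners and similarity to a homogeneous operator}

\begin{proposition}\label{jordan}
If $X$ has positive eigenvalues, then $T^{(X)}$ is uniformly weakly homogeneous. Its similarity class determines the Jordan form of $X$.
\end{proposition}

\begin{proof}
We continue analytically in the parameter, as Kunze and Stein \cite{KS} did for the principal series. For $\lambda=s+it$ with $s>0$, put $\pi_\lambda(a)f=(\varphi_a')^{\lambda/2}f\circ\varphi_a$, using the principal branch. Its inverse is $\pi_\lambda(-a)$, and $\pi_s(a)$ is unitary on $\HH^{(s)}$.

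The function $m=(\varphi_a')^{it/2}$ satisfies $|m|\le C$ and $|m'|\le C/|1-\bar az|$. Hardy's inequality gives
\[
\Big\|\frac f{1-\bar az}\Big\|_{\HH^{(s+2)}}^2\le C\sum_k(k+1)^{-1-s}\Big(\sum_{j\le k}|\hat f(j)|\Big)^2\le C\|f\|^2_{\HH^{(s)}} .
\]
Since $\HH^{(s)}$ is normed by $|f(0)|$ and the Bergman norm $\|f'\|_{\HH^{(s+2)}}$, the function $m$ multiplies $\HH^{(s)}$. The bounds are uniform in $a$ and locally uniform in $\lambda$.

Let $U_\lambda(a)$ be the matrix of $\pi_\lambda(a)$ in the basis $(k+1)^{(\lambda-1)/2}z^k$. It is a holomorphic $B(\ell^2)$-valued function of $\lambda$, with the same kind of bounds. The operator
\[
\frac1{2\pi i}\oint U_\lambda(a)\otimes(\lambda-X)^{-1}d\lambda
\]
represents $f\mapsto(\varphi_a')^{X/2}f\circ\varphi_a$ on the space with weights \eqref{PX}, in orthonormal coordinates. So these intertwiners and their inverses are uniformly bounded. Rotations act unitarily.

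For $\lambda>0$ and $j\ge0$, the vectors with $P_k[v]=O(k^{1-\lambda}\log^{2j}k)$ form the direct sum of $\ker(X-\lambda)^{j+1}$ and the generalized eigenspaces for eigenvalues greater than $\lambda$. By \eqref{gr}, the dimensions of these spaces are similarity invariants. They determine the Jordan form.
\end{proof}

\begin{lemma}\label{powers}
Let $P$ be $\beta$-regular with $\beta<1$. Suppose that there are $g_i\in GL_n(\C)$ with $g_i^*P(2^{i+j})g_i\asymp P(2^j)$, uniformly for $i,j\ge0$. Then $P$ is comparable to \eqref{PX} for some $X$ with positive eigenvalues.
\end{lemma}

\begin{proof}
By regularity, $g_i\in\mathfrak a^\times$. By hypothesis, the maps $x\mapsto g_i^{-1}xg_i$ are uniformly bounded on $\mathfrak a$, and the elements $g_{i+j}^{-1}g_ig_j$ lie in a compact subset of $\mathfrak a^\times$. We are free to multiply the $g_i$ on the right by elements of such a compact set.

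In each simple factor of $\mathfrak a/\mathfrak r$, the images of the $g_i$ have bounded condition numbers. So we may assume that they are positive scalars $\mu_i$. Since $\log\mu_{i+j}-\log\mu_i-\log\mu_j$ is bounded, we have $\mu_i\asymp\mu^i$ for some $\mu>0$. After a further modification, we thus have the case $s=1$ of the statement
\[
g_i=g^i(1+x_i),\qquad x_i\in\mathfrak r^s,
\]
where $g\in\mathfrak a$ has positive eigenvalues.

Assume this for some $s$, and work in $\mathfrak r^s/\mathfrak r^{s+1}$. There $\gamma(x)=g^{-1}xg$ is power bounded, since $\gamma^j$ is conjugation by $g_j$. Also
\[
x_{i+j}=\gamma^jx_i+x_j+O(1).
\]
Comparing the pairs $(j,1)$ and $(1,j)$ gives $(1-\gamma)x_j=O(1)$. The space is the direct sum of the kernel and the range of $1-\gamma$. The range component of $x_j$ is therefore bounded, and the kernel component is additive up to $O(1)$. Hence $x_j=jy+O(1)$ with $\gamma y=y$. Lift $y$ to $\mathfrak r^s$, replace $g$ by $g(1+y)$, and absorb the bounded errors. This gives the statement for $s+1$.

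As $\mathfrak r$ is nilpotent, we finally reach $g_i=g^i$, so $P(2^i)[v]\asymp|g^{-i}v|^2$. Write $g^{-1}=2^{(I-X)/2}$, where $X$ has real eigenvalues. Regularity shows that they are at least $1-\beta$, and extends the comparison to all indices.
\end{proof}

\begin{theorem}\label{unif}
Let $T^*\in B_n(\D)$ and let $T$ be uniformly weakly homogeneous. There is an $n\times n$ matrix $X$ with positive eigenvalues, unique up to conjugacy, such that $W$ is similar to $T^{(X)}$. The operator $T$ is stably similar to $T^{(X)}$. It is similar to $T^{(X)}$ if $X$ is diagonalizable or if $T$ is similar to a contraction.
\end{theorem}

\begin{proof}
Clearly $T$ is M\"obius bounded. By Theorem \ref{main} and Propositions \ref{free} and \ref{jordan}, it suffices to verify the hypothesis of Lemma \ref{powers}. For $\hat\HH$ and $\hat\GG$, put
\[
Q_{l,w}[v]=\inf\{\|\varphi_w^lf\|^2: f\text{ holomorphic},\ f(w)=v\}.
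\]
By \eqref{hat} and Proposition \ref{regular}, there are invertible matrices $h_w$ such that
\begin{equation}\label{QH}
h_w^*Q_{l,w}^{\hat\HH}h_w\asymp P_l/(l+1),
\end{equation}
uniformly in $l$ and $w$. We claim that, with $t=1/(1-|w|)$,
\begin{equation}\label{QG}
Q_{l,w}^{\hat\GG}\asymp t^{-2}P(t(l+1))/(l+1).
\end{equation}

The weights of $\hat\GG$ are $\Sigma_l^{-1}\asymp P_l/(l+1)$. So by \eqref{moment}, its squared norm is comparable to $\int P(1/(1-|z|))[f]\,dA$. We may take $w\ge0$. Substitute $z=\varphi_{-w}(\zeta)$ and $F=\varphi_{-w}'\cdot(f\circ\varphi_{-w})$, so that $F(0)=(1-w^2)v$. Since $1/(1-|z|)\asymp t|1+w\zeta|^2/(1-|\zeta|)$, regularity gives
\[
c|1+w\zeta|^2P\Big(\frac t{1-|\zeta|}\Big)\le P\Big(\frac1{1-|z|}\Big)\le C|1+w\zeta|^{-2\alpha}P\Big(\frac t{1-|\zeta|}\Big).
\]
For the lower bound in \eqref{QG}, apply the mean value inequality to $(1+w\zeta)F$. For the upper bound, take $F=(1+w\zeta)^\alpha F(0)$. In both cases \eqref{moment} with $s=1$ proves the claim.

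The multipliers \eqref{ab} remain bounded between $\hat\GG$ and $\hat\HH$. Thus $a(w)$ and $b(w)$ are uniformly bounded between the forms $Q_{l,w}$. By the maximum principle, each circle $|w|=1-2^{-i}$ contains a point where $|\det(ba)(w)|\ge1$. At that point $a(w)$ also has a uniformly bounded inverse. Combine \eqref{QH} and \eqref{QG} there, with $l+1=2^j$, to obtain $g_i$.
\end{proof}

We need one fact from \cite[Section 2]{KM}; it follows from Theorem 2.1 and the explicit formula for the multipliers there. Suppose that every element of $\mb$ lifts to an automorphism of a Hermitian holomorphic bundle over $\D$. Then there is a holomorphic frame with two properties. First, the maps $f(z)\mapsto e^{i\theta\Delta}f(e^{i\theta}z)$ come from bundle isometries, for a real diagonal matrix $\Delta$. Second, at $r\in[0,1)$ the entries of the metric are finite sums of terms $c\,r^j(1-r^2)^\mu$, with integers $j\ge0$ and real $\mu$.

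\begin{theorem}\label{group}
For $T^*\in B_n(\D)$ with $\sigma(T)=\bar\D$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $T$ is similar to a homogeneous operator.
\item[\rm(ii)] The intertwiners $S_\varphi$ can be chosen in a bounded group of operators.
\item[\rm(iii)] $T$ is uniformly weakly homogeneous and its matrix $X$ is diagonalizable.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{unif} gives (iii)$\Rightarrow$(i). A conjugate of the unitary group gives (i)$\Rightarrow$(ii).

Assume (ii). We may suppose that the weights of $\GG$ are comparable to \eqref{PX}. The group generated by the $S_\varphi$ acts on $\D\times\C^n$ by the maps $(z,v)\mapsto(\varphi(z),g(z)^{-1}v)$, which distort $|v|_z$ by a bounded factor. By Montel's theorem, the closure of this group of maps is locally compact and acts properly on $\D$. Average $\chi(z)|v|_z^2$ over its Haar measure, where $\chi\ge0$ is a non-zero smooth function of compact support. We obtain a smooth invariant Hermitian metric. By transitivity, it is comparable to $|\cdot|_z^2$. Let $\|\cdot\|_r$ be the $L^2$ norm for this metric on the circle $|z|=r$.

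By \eqref{diag}, the fibre norm of $\GG$ is comparable to $|(1-|z|)^{X/2}v|$. Hence \eqref{ab} and the mean value inequality give
\begin{equation}\label{fibre}
\|av\|_r\le C|(1-r)^{X/2}v|,\qquad|(1-r)^{X/2}f(0)|\le C\|f\|_r
\end{equation}
for all vectors $v$ and holomorphic functions $f$.

Suppose that $(X-\lambda)^2v=0$ but $(X-\lambda)v\ne0$. As $r\to1$,
\begin{equation}\label{log}
|(1-r)^{X/2}v|^2\asymp(1-r)^\lambda\log^2(1-r).
\end{equation}
Expand $av=\sum f_\mu$ into eigenvectors of the lifted rotations. These are polynomials in the frame described above, and they are mutually orthogonal for $\|\cdot\|_r$. By the form of the metric, each non-zero $f_\mu$ satisfies $\|f_\mu\|_r^2\asymp(1-r)^s$ for some real $s$. The first inequality in \eqref{fibre} forces $s\ge\lambda$. The second then gives $|(1-r)^{X/2}f_\mu(0)|^2=O((1-r)^\lambda)$. Only finitely many $f_\mu(0)$ are non-zero, and their sum is $v$. This contradicts \eqref{log}.
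\end{proof}

\begin{corollary}
For $\lambda>0$ and $X=\left(\begin{smallmatrix}\lambda&1\\0&\lambda\end{smallmatrix}\right)$, the adjoint of $T^{(X)}$ is a uniformly weakly homogeneous operator in $B_2(\D)$ which is not similar to any homogeneous operator. Thus Question \ref{Q}{\rm(a)} has a negative answer. It has an affirmative answer in $B_1(\D)$, and Question \ref{Q}{\rm(b)} has an affirmative answer in every $B_n(\D)$.
\end{corollary}

\section{Concluding remarks and open questions}

Outside the two cases of Proposition \ref{free}, we have proved stable similarity only. Is $T$ always similar to $W$ in Theorem \ref{main}? What is missing is a substitute for the Beurling--Lax--Halmos theorem in the multiplier algebra of a general regular weight.

M\"obius boundedness was used mainly to obtain the determinant estimate in Proposition \ref{regular}. Is every weakly homogeneous operator in $B_n(\D)$ similar to an operator-weighted shift, if the blocks are allowed to have different finite dimensions?

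\end{document}
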